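\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the vanishing adsorption limit]%
{A short proof of the vanishing adsorption theorem for the polymer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrova, Plohr, and Marchesin proved that, for a polymer model whose
fractional flow decreases with concentration, the vanishing adsorption
criterion selects the same Riemann solutions as the criteria of
Keyfitz-Kranzer, Isaacson-Temple, and de~Souza-Marchesin.
Their proof rests on the complete solution of the Riemann problem with
adsorption, due to Johansen and Winther.
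We give a short proof that does not need that solution and uses only
elementary facts about ordinary differential equations.
Crossing contact discontinuities are excluded by a single chord inequality
that does not contain the adsorption coefficient.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
This paper gives a new proof of the main theorem of Petrova, Plohr, and
Marchesin~\cite{PPM} on admissible contact discontinuities in the polymer model
\begin{equation}
\label{eq:model}
\begin{split}
s_t+f(s,c)_x&=0,\\
\left[c\,s+\alpha\,a(c)\right]_t+\left[c\,f(s,c)\right]_x&=0.
\end{split}
\end{equation}
The state $U=(s,c)\in[0,1]^2$ consists of the water saturation and the
polymer concentration, and $\alpha\ge0$ measures the strength of adsorption.
System~\eqref{eq:model} is called model $M_\alpha$.

The hypotheses are those of Ref.~\cite{PPM}.
The adsorption function $a\in C^2([0,1])$ has $a'>0$ and $a''<0$.
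The fractional flow $f\in C^2([0,1]^2)$ increases in $s$ from $f(0,c)=0$ to
$f(1,c)=1$, with $f_s(0,c)=f_s(1,c)=0$.
It is S-shaped in $s$: strictly convex up to an inflection point and strictly
concave beyond it. Finally, it obeys the \emph{monotonicity condition}
\begin{equation}
\label{eq:monotone}
f_c<0\quad\text{on }(0,1)\times[0,1].
\end{equation}

Model $M_0$ has characteristic speeds $\lambda^s=f_s$ and $\lambda^c=f/s$,
with $\lambda^c=0$ at $s=0$.
A \emph{contact discontinuity}, or \emph{contact}, is a solution equal to
$U_-=(s_-,c_-)$ for $x<\sigma t$ and to $U_+=(s_+,c_+)$ for $x>\sigma t$, where
\[
\lambda^c(U_-)=\sigma=\lambda^c(U_+).
\]
It is \emph{crossing} if $\lambda^s(U_-)<\sigma<\lambda^s(U_+)$.
Riemann problems can have several solutions if every contact is allowed,
and four selection rules have been proposed.

\begin{definition}[Keyfitz and Kranzer~\cite{KK}, Isaacson~\cite{I}]
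\label{def:KK}
The admissible contacts are those for which $\lambda^s(U_-)-\sigma$ and
$\lambda^s(U_+)-\sigma$ are both positive or both negative,
together with their limits.
\end{definition}

\begin{definition}[Isaacson and Temple~\cite{IT}]
\label{def:IT}
The admissible contacts are those with $\lambda^s\ge\lambda^c$ at both
states $U_\pm$, or $\lambda^s\le\lambda^c$ at both.
\end{definition}

\begin{definition}[de Souza and Marchesin~\cite{SM}]
\label{def:SM}
The admissible contacts are those for which $U_-$ can be joined to $U_+$ by a
continuous path that follows contact curves (level curves of $\lambda^c$)
and along which $c$ is monotone.
\end{definition}

\begin{definition}[Vanishing adsorption criterion~\cite{PPM}]
\label{def:AD}
The admissible contacts are those that are $L^1_{\mathrm{loc}}$ limits of
admissible Riemann solutions of models $M_{\alpha_n}$ with $\alpha_n\to0^+$.
\end{definition}

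As in Ref.~\cite{PPM}, the approximating solutions may contain any number of
waves, their Riemann data may depend on $n$, and their shock waves must have
viscous profiles. These notions are spelled out in Sec.~\ref{sec:background}.

\begin{theorem}[Petrova, Plohr, and Marchesin~\cite{PPM}]
\label{thm:main}
Under the hypotheses above, Defs.~\ref{def:KK}--\ref{def:AD} all yield the
same set of admissible Riemann solutions of $M_0$.
\end{theorem}

In particular, the existence and uniqueness results of Refs.~\cite{KK,I}
carry over to the vanishing adsorption criterion.

The difficult point is that no sequence of Riemann solutions with adsorption
can collapse onto a crossing contact.
The proof in Ref.~\cite{PPM}, the only earlier one known to us, reads the form
of these solutions from the work of Johansen and Winther~\cite{JW}.
It therefore depends on their case-by-case solution of the general Riemann
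problem, on its uniqueness, and on their classification of admissible shocks.
We replace the first two by inequality~\eqref{eq:chord} below, which comes from
looking at the first point where the saturation reaches a given level.
In place of the third, we obtain the profiles that we need from one invariant
rectangle. Degenerate contacts are handled together, by varying the speed.

Several ingredients come from earlier work.
The statement of Lemma~\ref{lm:main}, the choice of approximating waves, and
the splitting of an overcompressive contact are from Ref.~\cite{PPM}.
The profile equations are those of Bakharev \emph{et~al.}~\cite{BEPR}.
Matveenko and Rastegaev~\cite{MR} classified their connecting orbits for
monotone $f$; this excludes a single crossing shock, whereas
Def.~\ref{def:AD} involves whole sequences of waves.
The monotonicity of $c$ in a Riemann solution, which we prove directly, is
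known from Ref.~\cite{JW}, and our function $w$ is the self-similar form of the
Lagrangian potential of Pires \emph{et~al.}~\cite{PBS}.
Inequality~\eqref{eq:chord} adapts Ole\u{\i}nik's chord condition~\cite{Ole}
and Osher's formula~\cite{Osh} for scalar Riemann problems.
Related conditions are known for scalar laws with discontinuous
flux~\cite{AKR}, and Guerra and Shen~\cite{GS} applied such conditions to
polymer flooding.

Section~\ref{sec:background} describes the elementary waves, and
Sec.~\ref{sec:proof} proves Theorem~\ref{thm:main}.
We do not treat the non-monotone example of Ref.~\cite{PPM}.

\section{Background on the polymer models}
\label{sec:background}

\subsection{Contact discontinuities without adsorption}
Fix $c$. The function $s^2\,\partial_s\lambda^c=sf_s-f$ has derivative
$sf_{ss}$, so it rises from $0$ and then falls to $-1$.
Hence it has one zero $s^*(c)\in(0,1)$, with $\lambda^s>\lambda^c$ on
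$(0,s^*)$ and $\lambda^s<\lambda^c$ on $(s^*,1]$.
Thus $\lambda^c$ increases from $0$ to a maximum $\Lambda(c)>1$ at $s^*(c)$,
and then decreases to $1$. The solutions $s$ of $\lambda^c(s,c)=\sigma$ are
\begin{align*}
p(\sigma,c)&\le s^*(c),\quad\text{defined for }0\le\sigma\le\Lambda(c),\\
q(\sigma,c)&\ge s^*(c),\quad\text{defined for }1\le\sigma\le\Lambda(c).
\end{align*}
They are continuous in $(\sigma,c)$ and coincide when $\sigma=\Lambda(c)$.

A contact has \emph{type} $pp$, $qq$, $pq$, or $qp$, where the first letter
gives $s_-$ and the second gives $s_+$. Put
\[
\bar c:=\max\{c_-,c_+\},\qquad k:=s^*(\bar c).
\]
If $\sigma=\Lambda(\bar c)$, one of the two states carries both letters, so the
contact has type $pp$ or $qq$.
If $\sigma<\Lambda(\bar c)$, then~\eqref{eq:monotone} gives
$\lambda^c(k,c)\ge\Lambda(\bar c)>\sigma$ for $c\le\bar c$.
The line $s=k$ then separates the two branches:
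\begin{equation}
\label{eq:separate}
p(\sigma,c)<k<q(\sigma,c)\quad\text{for all }c\le\bar c,
\end{equation}
where $q$ is absent if $\sigma<1$.
The crossing contacts are exactly those of type $qp$ with
$\sigma<\Lambda(\bar c)$.

Call a contact \emph{regular} if $\sigma\notin\{0,1,\Lambda(\bar c)\}$.
In that case, for $c\le\bar c$, the roots $p$ and $q$ lie in $(0,1)$ and are
simple zeros of $f(s,c)-\sigma s$.
By varying $\sigma$ with $c_\pm$ fixed, we see that
\emph{every contact is a limit of regular contacts of the same type}.

\subsection{Rarefaction waves}
For a solution $U(\xi)$ of $M_\alpha$ that depends only on $\xi=x/t$, set
\[
w:=f(s,c)-\xi s,\qquad m:=w-\alpha\,\xi\,a'(c).
\]
Where $U$ is $C^1$, system~\eqref{eq:model} is equivalent to
\begin{equation}
\label{eq:smooth}
w_\xi=-s,\qquad m\,c_\xi=0.
\end{equation}
A \emph{rarefaction wave} is a nonconstant $C^1$ solution
of~\eqref{eq:smooth} on an open interval, continuous up to its ends.

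\subsection{Shock waves}
Across a jump of speed $\sigma$, the Rankine-Hugoniot condition says that
$w=f(U_\pm)-\sigma s_\pm$ is continuous.
For $\alpha>0$, the jump is an \emph{admissible shock} if it has a traveling
wave profile when the terms $\varepsilon s_{xx}$ and
$\varepsilon(c\,s_x)_x+\varepsilon\kappa\,c_{xx}$, with $\kappa>0$, are placed
on the right-hand sides of~\eqref{eq:model}; see Refs.~\cite{BEPR,PPM}.
After one integration in $\eta=(x-\sigma t)/\varepsilon$, a profile is an orbit
from the equilibrium $U_-$ to the equilibrium $U_+$ of
\begin{equation}
\label{eq:profile}
\begin{aligned}
s_\eta&=G(s,c):=f(s,c)-\sigma s-w,\\
\kappa\,c_\eta&=H(c):=w\,(c-c_-)-\alpha\,\sigma\left[a(c)-a(c_-)\right].
\end{aligned}
\end{equation}
The lines $H(c)=0$ are invariant, so $c$ is monotone along each profile.
We speak of a $c$-shock if $c_-\ne c_+$ and of an $s$-shock otherwise.
An $s$-shock has a profile precisely when $G$ has the sign of $s_+-s_-$
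between its two states. This is Ole\u{\i}nik's condition, which is also imposed
on the $s$-shocks of $M_0$. (Its strict and weak forms agree, because
$f_s(\cdot,c)$ takes no value three times.)

\begin{remark}
The proof allows $\kappa$ to be any positive $C^1$ function of $U$, depending
on $\alpha$ in any way. The choice $\kappa=s+\alpha a'(c)$ corresponds to equal
viscosities on the two conserved quantities.
\end{remark}

\subsection{Riemann solutions}
An \emph{admissible Riemann solution} is a finite succession of constant
states, rarefaction waves, and admissible jumps, in order of nondecreasing
speed. For $M_0$ the jumps are $s$-shocks and contacts, and adjacent contacts
count as a single one.
Solutions are compared as functions of $(x,t)$. Thus, as in Ref.~\cite{PPM},
a state lying between two jumps of equal speed is not seen.

\section{Equivalence of admissibility criteria}
\label{sec:proof}
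Theorem~\ref{thm:main} is deduced at the end of this section from the
following classification.

\begin{lemma}
\label{lm:main}
A contact satisfies the vanishing adsorption criterion if and only if it is
not crossing.
\end{lemma}

\subsection{Crossing contacts are not admissible}
Let $U(\xi)$ be any admissible Riemann solution of $M_\alpha$ with $\alpha>0$.

\subsubsection*{The concentration is monotone}
Where $U$ is smooth,
\[
m_\xi=-(s+\alpha a')-\alpha\,\xi\,a''\,c_\xi .
\]
If $c_\xi=0$, this is negative.
If $c_\xi\ne0$, then $m$ vanishes nearby by~\eqref{eq:smooth}, so $m_\xi=0$ and
$\xi=f/(s+\alpha a')\ge0$; the formula then forces $c_\xi>0$.
In both cases $m_\xi\le0\le c_\xi$.

An $s$-shock changes neither $m$ nor $c$.
At a $c$-shock, the equation $H(c_+)=0$ reads
\[
f(U_-)=\sigma\Bigl[s_-+\alpha\,\frac{a(c_+)-a(c_-)}{c_+-c_-}\Bigr],
\]
so $\sigma\ge0$. In fact $\sigma>0$, since otherwise $H\equiv0$ and $c$ could
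not vary along the profile.
Hence $H$ is strictly convex, and negative between its zeros $c_\pm$.
It follows that $c_->c_+$, and that $m$ jumps from $H'(c_-)>0$ to $H'(c_+)<0$.

Thus $m$ is nonincreasing through the whole solution.
If there is a $c$-shock, then $m$ never vanishes, so $c$ changes only by
jumping down. If there is none, $c$ is nondecreasing.

\subsubsection*{A chord inequality}
Suppose that no shock is located at $\xi_1$ or $\xi_2$, that $\xi_1<\xi_2$, and
that $k$ is a number with $s(\xi_1)>k>s(\xi_2)$. We claim that
\begin{equation}
\label{eq:chord}
f\bigl(k,\max\{c(\xi_1),c(\xi_2)\}\bigr)
\le f(U(\xi_1))+\xi_1\left[k-s(\xi_1)\right].
\end{equation}
Filling in each shock with its profile gives a continuous path from $U(\xi_1)$
to $U(\xi_2)$, along which $c$ is monotone.
Let $(k,\hat c)$ be its first point on the line $s=k$, and let $\hat\xi$ be the
corresponding speed. Then
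\[
f(k,\hat c)-\hat\xi\,k-w(\hat\xi)\le0 .
\]
Indeed, inside a profile the left side is $s_\eta$, which cannot be positive
when $s$ first descends to $k$. At any other point it is zero by the definition
of $w$.
The continuous function $w+k\xi$ has derivative $k-s<0$ on the smooth parts of
$(\xi_1,\hat\xi)$. Therefore
\[
f(k,\hat c)\le w(\hat\xi)+k\,\hat\xi\le w(\xi_1)+k\,\xi_1 .
\]
Since $\hat c\le\max\{c(\xi_1),c(\xi_2)\}$ and $f_c\le0$, this
proves~\eqref{eq:chord}.

\subsubsection*{Passage to the limit}
Suppose that admissible solutions $U_n$ of $M_{\alpha_n}$ tend to a crossing
contact. Then $\sigma<\Lambda(\bar c)$, and $k=s^*(\bar c)$ satisfies
$s_->k>s_+$ by~\eqref{eq:separate}.
Along a subsequence, $U_n(\xi)$ converges for almost every $\xi$.
For almost all $\xi_1<\sigma<\xi_2$, inequality~\eqref{eq:chord} therefore
applies to $U_n$ when $n$ is large, and in the limit it gives
\[
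f(k,\bar c)\le\sigma s_-+\xi_1\,(k-s_-).
\]
Letting $\xi_1\uparrow\sigma$, we obtain
$\Lambda(\bar c)=f(k,\bar c)/k\le\sigma$, a contradiction.

\subsection{All other contacts are admissible}
By a diagonal argument, a limit of contacts satisfying Def.~\ref{def:AD} also
satisfies it. So it is enough to approximate regular contacts of types $pp$,
$qq$, and $pq$.
In each case we construct solutions of $M_\alpha$ whose end states tend to
$U_\pm$ and whose wave speeds all tend to $\sigma$.
Being bounded, they converge to the contact in $L^1_{\mathrm{loc}}$.

\subsubsection*{(i) Types $pp$ and $qq$ with $c_-<c_+$}
Let $\lambda^c_\alpha:=f/(s+\alpha a')$, and consider
\[
\frac{ds}{dc}=\frac{f_c}{\lambda^c_\alpha-f_s},\qquad s(c_-)=s_- .
\]
For $\alpha=0$, the solution on $[c_-,c_+]$ is $p(\sigma,c)$ or $q(\sigma,c)$,
and by regularity the denominator does not vanish along it.
For small $\alpha>0$, the solution $S_\alpha$ therefore exists on $[c_-,c_+]$
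and tends to this branch uniformly.
In particular, $\xi(c):=\lambda^c_\alpha(S_\alpha(c),c)$ tends uniformly to
$\sigma>0$.
The equation says that $df=\xi\,ds$ along the graph of $S_\alpha$, so
differentiating $f=\xi\,(S_\alpha+\alpha a')$ gives
\[
(S_\alpha+\alpha a')\,\frac{d\xi}{dc}=-\alpha\,\xi\,a''>0 .
\]
Hence the graph can be parametrized by $\xi$.
It satisfies $w_\xi=-s$ and $m=0$, so it is the required rarefaction wave.

\subsubsection*{(ii) Types $pp$ and $qq$ with $c_->c_+$}
Keep $\sigma$ and $c_\pm$ fixed, and in~\eqref{eq:profile} take
\[
w:=\alpha\,\sigma\,\frac{a(c_+)-a(c_-)}{c_+-c_-},
\]
so that $H(c_\pm)=0$ and $H<0$ on $(c_+,c_-)$.
By~\eqref{eq:separate}, one of the intervals $(0,k)$ and $(k,1)$ contains both
$s_-$ and $s_+$. In that interval $s_\pm$ is the only zero of
$f(s,c_\pm)-\sigma s$, and it is simple.
Thus, for small $\alpha$, the function $G(\cdot,c_\pm)$ has a zero
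$s_\pm^\alpha\to s_\pm$, and no other zero in the closed interval $J$ with ends
$s_-^\alpha$ and $s_+^\alpha$.
We need an orbit from $U_-^\alpha:=(s_-^\alpha,c_-)$ to
$U_+^\alpha:=(s_+^\alpha,c_+)$.

Consider the rectangle $R:=J\times[c_+,c_-]$.
The vector field is tangent to its horizontal sides.
By~\eqref{eq:monotone}, $G\ge0$ on the side $s=s_-^\alpha$ and $G\le0$ on the
side $s=s_+^\alpha$.
So $R$ is forward invariant if $s_-^\alpha<s_+^\alpha$, and backward invariant
otherwise.
The images of $R$ under the flow in that direction are nested compact connected
sets containing both equilibria $U_\pm^\alpha$.
Their intersection is connected, so it contains a point with $c_+<c<c_-$.
The complete orbit of this point lies in $R$, and along it $c$ decreases from
$c_-$ to $c_+$.

The limit sets of this orbit as $\eta\to\pm\infty$ are compact invariant
subsets of the sides $c=c_\pm$.
The leftmost and rightmost points of such a set are equilibria, and
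$U_\pm^\alpha$ is the only equilibrium on its side.
Hence the orbit joins $U_-^\alpha$ to $U_+^\alpha$, and these states form an
admissible shock of speed $\sigma$.

\subsubsection*{(iii) Type $pq$ (overcompressive contacts)}
Let $s_1:=q(\sigma,c_-)$.
The contact from $(s_1,c_-)$ to $U_+$ has type $qq$.
Approximate it by (i) or (ii), or by a constant if $c_-=c_+$.
The approximation has left state $(s_1^\alpha,c_-)$, where $s_1^\alpha\to s_1$.
Choose $\sigma_\alpha\to\sigma$ smaller than all of its wave speeds.
The function
\[
f(s,c_-)-f(s_1^\alpha,c_-)-\sigma_\alpha\,(s-s_1^\alpha)
\]
tends in $C^1$ to $f(s,c_-)-\sigma s$, which is positive between its simple
zeros $s_-<s_1$.
It therefore has a zero $s_-^\alpha\to s_-$ and is positive on
$(s_-^\alpha,s_1^\alpha)$.
So the $s$-shock from $s_-^\alpha$ to $s_1^\alpha$ is admissible and has speed
$\sigma_\alpha$. Placing it to the left of the approximation gives the required
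solution. This completes the proof of Lemma~\ref{lm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Each of Defs.~\ref{def:KK}--\ref{def:SM} admits exactly the contacts of types
$pp$ and $qq$.
For Def.~\ref{def:IT}, this is the meaning of $p$ and $q$.
For Def.~\ref{def:KK}, regular contacts of these types satisfy the strict
inequalities and approximate the others, while the inequalities of
Def.~\ref{def:IT} persist in limits.
For Def.~\ref{def:SM}, the graph of $p(\sigma,\cdot)$ or $q(\sigma,\cdot)$ is a
suitable path. Any remaining contact has $\sigma<\Lambda(\bar c)$, with its
states on opposite sides of $s=k$.
A path in $\{\lambda^c=\sigma\}$ with monotone $c$ cannot join them, because it
stays in $c\le\bar c$ and so avoids $s=k$ by~\eqref{eq:separate}.

By Lemma~\ref{lm:main}, Def.~\ref{def:AD} admits all contacts of types $pp$ and
$qq$, and otherwise only those of type $pq$ with $\sigma<\Lambda(\bar c)$.
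For such a contact, $f(s,c_-)>\sigma s$ between $s_-$ and $s_1=q(\sigma,c_-)$.
As a function of $(x,t)$, it thus equals an Ole\u{\i}nik $s$-shock from $U_-$
to $(s_1,c_-)$, followed (if $c_-\ne c_+$) by a contact of type $qq$ with the
same speed. Admitting it creates no new Riemann solution. \qed

\end{document}
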